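\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\avg}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\begin{document}

\title{Existence of multifractal dimensions in spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Atas and Bogomolny found that ground states of spin-$\frac12$ chains are multifractal in the spin-$z$ basis, but left open whether the limits defining the fractal dimensions $D_q$ exist for general $q$. We prove existence and multifractality for the XYZ model with dominant $x$-coupling in any non-zero $x$-field and any space dimension. For chains $D_q$ is then analytic and finite-size corrections are exponentially small. Without this field we prove both properties, for positive $q$, for the Ising and XY chains and for every such model with no spontaneous magnetization. The latter class contains the critical anti-ferromagnetic XXZ chain.
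\end{abstract}

\section{Introduction}

The ground state (GS) of $N$ interacting spins is a list of $M=2^N$ numbers, and a basic question is how unevenly the norm is shared among them. We study it for the XYZ model on the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, $N=L^d$, $L\ge3$,
\begin{equation}
\Ham(\alpha)=-\sum_{\avg{ij}}\big[J_x\sigma_i^x\sigma_j^x+J_y\sigma_i^y\sigma_j^y+J_z\sigma_i^z\sigma_j^z\big]-\sum_j\big[\lambda\sigma_j^z+\alpha\sigma_j^x\big].
\label{H}
\end{equation}
Here $J_x=(1+\gamma)/2$, $J_y=(1-\gamma)/2$ and $J_z=\Delta/2$, as in \cite{ab2}. Throughout we assume
\begin{equation}
\gamma\ge0,\qquad |\Delta|\le 1+\gamma ,
\label{cone}
\end{equation}
which means $J_x\ge|J_y|,|J_z|$. This region contains the quantum Ising model (QIM, $\gamma=1$, $\Delta=0$), the XY model ($\Delta=0$) and the XXZ model ($\gamma=0$) with $|\Delta|\le1$.

Let $\Psi(\sigma)$, $\sigma\in\{\pm1\}^\Lambda$, be the coefficients of a normalized state in the spin-$z$ basis. Its moments, its R\'enyi entropies and the fractal dimensions are
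\begin{equation}
P_q=\sum_\sigma|\Psi(\sigma)|^{2q},\qquad S_q=\frac{\ln P_q}{1-q},\qquad D_q=\lim_{N\to\infty}\frac{S_q}{\ln M}.
\label{Dq}
\end{equation}
$S_1$ is the Shannon entropy and $\tau(q)=(q-1)D_q$. The state is multifractal if $D_q$ depends on $q$.

In \cite{ab1,ab2} multifractality of the GS was established from numerical data and from exact values, some of them due to \cite{smp}. These values concern $q=\frac12,\pm\infty$ in integrable chains, and all $q$ in the factorizing field. The authors of \cite{ab2} point out that they know no proof of the existence of the limit \eqref{Dq} for general $q$, even for the QIM. They conjecture that multifractality is generic for local Hamiltonians.

Later work brought simulations of large systems \cite{lal}, exact results at special $q$ for critical free-fermion chains \cite{rr}, and an exact classical representation of the critical Ising distribution \cite{raj}. In strong fields the GS is controlled by convergent expansions \cite{kt,dk,dmns}. But for the QIM at $\alpha=0$ the distribution $|\Psi|^2$ can fail to be quasi-local \cite{dmns}, so the usual thermodynamic formalism does not apply directly. Dimensions are known to exist for certain determinantal processes \cite{flq}, whose kernels, unlike those of ground states, are not projections.

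Our main tool is the quantum Lee--Yang theorem \cite{sf,wbgl}. It has recently been used to prove a spectral gap at $\alpha\neq0$ \cite{rt,bglw}, in the spirit of \cite{pl}. The work closest to ours in method is that of Wei \cite{wei}, who computes individual GS amplitudes at $\alpha\ne0$ by analytic continuation from strong fields. We use the same continuation for $\alpha\neq0$. The case $\alpha=0$, where the gap may close, needs other arguments.

We have two aims: to prove that the limit \eqref{Dq} exists, and to prove that it depends on $q$. The GS has to be specified first. The sign of $\alpha$ does not affect $|\Psi|$, so let $\alpha\ge0$. The off-diagonal elements of $-\Ham$ are $\alpha$ for a single flip and $J_x-J_y\sigma_i\sigma_j\in\{\gamma,1\}$ for the flip of a bond. Hence for $\alpha>0$ the GS $\Psi_\alpha$ is unique and positive. Denote its energy by $E(\alpha)$ and put
\begin{equation}
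e(\alpha)=\lim_{N\to\infty}\frac{E(\alpha)}N,\qquad m^*=\lim_{\alpha\downarrow0}\frac{e(0)-e(\alpha)}{\alpha}.
\end{equation}
The number $m^*$ is the spontaneous magnetization. At $\alpha=0$ the configurations split into sectors of fixed parity ($\gamma>0$) or fixed total spin ($\gamma=0$). The lowest state of a sector is unique and positive on that sector. We let $\Phi$ be any sequence of such states whose energies obey $E_\Phi/N\to e(0)$. The true GS is one possible choice.

The following statements are proved below under condition \eqref{cone}.
\begin{itemize}
\item[(A)] If $\alpha>0$, then in any dimension $D_q$ exists for all real $q\ne1$. It is strictly decreasing in $q$, unless $\lambda=0$ and $J_y=J_z$, in which case $D_q\equiv1$. For $d=1$ it also exists at $q=1$, it is real-analytic, and for each $q$ there is $c>0$ such that
\begin{equation}
\ln P_q=-\tau(q)\ln M+O(\mathrm e^{-cN}).
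\label{exp}
\end{equation}
\item[(B)] If $\alpha=\Delta=0$ and $d=1$, then $D_q$ exists for all $q>0$ and all $\gamma$, $\lambda$. The convergence is uniform in $q\ge\frac12$.
\item[(C)] If $\alpha=0$ and $m^*=0$, then in any dimension $D_q$ exists for all $q>0$, $q\neq1$, and equals the limit as $\alpha\downarrow0$ of the dimensions in (A). This applies to the XXZ chain with $\lambda=0$ and $-1\le\Delta<0$.
\item[(D)] In cases (B) and (C), $D_q$ is not constant, with two possible exceptions: $\lambda=0$ with $J_y=J_z$, and $\gamma=0$ with a fully polarized state having energy density $e(0)$.
\end{itemize}
To our knowledge the existence of $D_q$ for general $q$ had not been proved outside perturbative and factorized cases.

Section~\ref{stable} introduces stable wave functions, starting from the binomial measure. Section~\ref{field} treats the XYZ model with $\alpha>0$. Section~\ref{XY} deals with the QIM and the XY chain. In Section~\ref{XXZ} the field $\alpha$ is removed and the result is applied to the XXZ chain. Statement (D) is proved in Section~\ref{multi}, and Section~\ref{concl} lists what remains open. We write $\sigma^{(j)}$ for $\sigma$ with spin $j$ flipped and $\nabla_ju(\sigma)=u(\sigma^{(j)})-u(\sigma)$. The symbol $\nabla_{ij}$ is defined likewise for two flips, and $\osc u=\max u-\min u$. Constants $C$ depend on neither $N$ nor $\sigma$.

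\section{Stable wave functions}\label{stable}

\subsection{Lee--Yang property}

To a vector $\phi$ we associate the polynomial
\begin{equation}
\hat\phi(x)=\sum_\sigma\phi(\sigma)\prod_{j:\,\sigma_j=-1}x_j .
\end{equation}
The vector is called \emph{stable} if $\hat\phi(x)\ne0$ whenever $\re x_j>0$ for all $j$. Basis vectors are stable. So is the binomial wave function of \cite{ab2}, for which $\hat\phi=\prod_j(\cos\vartheta+x_j\sin\vartheta)$ with $0<\vartheta<\pi/2$. In this example the effect of flipping one spin does not depend on the others, and that is why $D_q$ is easy to find. We shall see that stability preserves part of this independence in interacting models.

For real $t$ the operator $\mathrm e^{t\sigma_j^z}$ rescales $x_j$, and $\sigma_j^x$ inverts it. The operator $1+y\sigma_j^x$ replaces $x_j$ by $(x_j+y)/(1+yx_j)$ and multiplies by $1+yx_j$. All three preserve stability, the last one when $\re y>0$.

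By the theorem of Suzuki and Fisher \cite{sf}, the operator $\exp t(J_x\sigma_i^x\sigma_j^x+J_y\sigma_i^y\sigma_j^y+J_z\sigma_i^z\sigma_j^z)$ also preserves stability when $t\ge0$ and $J_x\ge|J_y|,|J_z|$. (See \cite[Section 5.2]{wbgl}, where the dominant axis is $z$ and the variables lie in the unit disc. A Hadamard rotation gives the present form.) By Hurwitz's theorem a non-zero limit of stable vectors is stable. The Trotter formula then shows that
\begin{equation}
\mathrm e^{-t\Ham(\alpha)}\ \text{ preserves stability for } t\ge0,\ \re\alpha\ge0 .
\label{LY}
\end{equation}
In particular $\Phi$ is stable, since it is proportional to the limit of $\mathrm e^{-t(\Ham(0)-E_\Phi)}\ket\sigma$ for $\sigma$ in its sector.

We shall use the Schwarz--Pick lemma in the following form. If $r$ is holomorphic with $\re r\ge0$ in the right half-plane, and positive on the positive axis, then
\begin{equation}
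|\ln r(\zeta)-\ln r(\zeta')|\le|\ln(\zeta/\zeta')|,\qquad \zeta,\zeta'>0 .
\label{SP}
\end{equation}

\subsection{Smoothing}

The coefficients $\phi(\sigma)$ correspond to the boundary points $x_j=0,\infty$. To move inside, let $0<\theta<1$ and $T_\theta=\prod_j(1+\theta\sigma_j^x)$. If $\sigma$ has $n$ spins down, then
\begin{equation}
(T_\theta\phi)(\sigma)=\theta^{n}\,\hat\phi(\theta^{\sigma_1},\dots,\theta^{\sigma_N}).
\label{T}
\end{equation}
For small $\theta$ this changes the moments very little. Indeed, for $\phi\ge0$ and $q>0$,
\begin{equation}
P_q(\phi)\le P_q(T_\theta\phi)\le\max\{(1+\theta)^{2q},1+\theta^{2q}\}^N P_q(\phi).
\label{smooth}
\end{equation}
The upper bound follows from the triangle inequality when $2q\ge1$, and from subadditivity of $u^{2q}$ otherwise.

\subsection{Flip ratios and relaxation}\label{relax}

Fix $j$ and set $x_k=\theta^{\sigma_k}$ for $k\ne j$, so that $\hat\phi=a+bx_j$. For stable $\phi$ the number $\rho=(a-b)/(a+b)$ is well defined and $|\rho|\le1$. By \eqref{T},
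\begin{equation}
\frac{(T_\theta\phi)(\sigma^{(j)})}{(T_\theta\phi)(\sigma)}=\frac{1-\kappa\sigma_j\rho}{1+\kappa\sigma_j\rho},\qquad\kappa=\frac{1-\theta}{1+\theta}.
\label{flip}
\end{equation}
Let $\phi\ge0$ be stable, and let $\rho_t(\alpha)$ be the value of $\rho$ for $\mathrm e^{-t\Ham(\alpha)}\phi$. By \eqref{LY} it is holomorphic and bounded by $1$ for $\re\alpha>0$. For real $\alpha$ it tends, as $t\to\infty$, to the value $\rho_\infty(\alpha)$ for $\Psi_\alpha$. By Vitali's theorem $\rho_\infty$ extends to the half-plane with the same bound. Letting $\theta\to0$ and using Vitali's theorem again, we find that
\begin{equation}
\tanh\big(\tfrac12\nabla_j\ln\Psi_\alpha(\sigma)\big)\ \text{ extends holomorphically to }\re\alpha>0,\text{ with modulus}\le1 .
\label{cont}
\end{equation}

Now fix $N$ and $t$ and let $\alpha\to+\infty$. The GS tends to the uniform vector, which has positive overlap with $\phi$, and the gap is at least $2\alpha-2\|\Ham(0)\|$. Therefore $\rho_t-\rho_\infty=O(\mathrm e^{-2\alpha t})$, with a constant that may depend on $N$.

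This dependence can be removed. The function $\mathrm e^{2\alpha t}(\rho_t-\rho_\infty)$ is of exponential type and is bounded on the positive axis. Its modulus has upper limit at most $2$ on the imaginary axis. The Phragm\'en--Lindel\"of principle, applied to each quadrant and then to the half-plane, gives $|\rho_t-\rho_\infty|\le2\mathrm e^{-2\alpha t}$ for all $\alpha>0$.

For real $\rho\in[-1,1]$ the logarithm of \eqref{flip} has $\rho$-derivative at most $2\kappa/(1-\kappa^2)\le1/(2\theta)$ in modulus. Any two configurations differ by at most $N$ flips, so
\begin{equation}
\osc\,\ln\frac{T_\theta\,\mathrm e^{-t\Ham(\alpha)}\phi}{T_\theta\Psi_\alpha}\le\frac N\theta\,\mathrm e^{-2\alpha t}.
\label{osc}
\end{equation}
The rate $2\alpha$ is the gap found in \cite{bglw}, and a related oscillation estimate appears in \cite{wei}. What we need from \eqref{osc} is that $\alpha$ enters only through $\alpha t$.

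\section{XYZ model in a longitudinal field}\label{field}

\subsection{Strong field}

We follow Kirkwood and Thomas \cite{kt}, in the form given in \cite{dk}. Expand functions of $\sigma$ as $u=\sum_Au_A\prod_{j\in A}\sigma_j$. The norm $|u|_1=\sum_A|u_A|$ is submultiplicative. We look for $\Psi_\alpha\propto\mathrm e^g$ with $g$ translation invariant and $g_\emptyset=0$, and put
\[
\|g\|=\sum_{A\ni0}|g_A|=\frac1N\sum_A|A|\,|g_A| .
\]
Then $|\nabla_jg|_1=2\|g\|$, $|\nabla_{ij}g|_1\le4\|g\|$ and $(\sum_j\nabla_jg)_A=-2|A|g_A$. With $\epsilon=1/\alpha$ the eigenvalue equation is equivalent to $g_A=W(g)_A/(2|A|)$ for $A\ne\emptyset$, where
\begin{equation}
W(g)=\sum_j\big(\mathrm e^{\nabla_jg}-1-\nabla_jg+\epsilon\lambda\sigma_j\big)+\epsilon\sum_{\avg{ij}}\big[(J_x-J_y\sigma_i\sigma_j)\mathrm e^{\nabla_{ij}g}+J_z\sigma_i\sigma_j\big].
\label{KT}
\end{equation}
Let $\alpha_0=10\,[d(J_x+|J_y|+|J_z|)+|\lambda|]$, and let $\epsilon$ be complex with $|\epsilon|\le1/\alpha_0$. On the ball $\|g\|\le\frac18$ this fixed-point map has values of norm at most
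\[
\frac{|W(g)|_1}{2N}\le\tfrac12\big(\mathrm e^{1/4}-\tfrac54+\tfrac1{10}\mathrm e^{1/2}\big)<\tfrac18 .
\]
Its Lipschitz constant is at most $\mathrm e^{1/4}-1+\frac15\mathrm e^{1/2}<1$. So there is a fixed point $g=\sum_{k\ge1}\epsilon^kg^{(k)}$, holomorphic in $\epsilon$, with $|\nabla_jg|\le\frac14$. For $\epsilon>0$ the eigenvector $\mathrm e^g$ is positive, hence it is the GS.

The coefficient $g^{(k)}$ involves only sets of diameter at most $k$. Indeed, a term of order $k$ in \eqref{KT} is built either from sets containing one site $j$, with total order $k$, or from sets meeting one bond, with total order $k-1$. The claim follows by induction. For $L>2k$ such sets lift injectively to $\mathbb Z^d$, so the same induction shows that the coefficients do not depend on $L$. Thus, for $k\le R<L/2$, the function $\nabla_0g^{(k)}(\sigma)$ depends only on the spins within distance $R$ of the origin, and not on $L$.

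\subsection{Arbitrary field}

Put $v_L(\sigma)=\nabla_0\ln\Psi_\alpha(\sigma)$. Take $L,L'>2R$ and configurations $\sigma,\sigma'$ that agree within distance $R$ of the origin. Consider
\[
F(\alpha)=\tanh\tfrac12v_L(\sigma)-\tanh\tfrac12v_{L'}(\sigma').
\]
By \eqref{cont} and the previous subsection, $F$ is holomorphic and bounded by $2$ in
\[
\Omega=\{\re\alpha>0\}\cup\{|\alpha|>\alpha_0\}\cup\{\infty\},
\]
and it has a zero of order at least $R+1$ at infinity. This is the type of domain used in \cite{wei}. It is the complement of a closed half-disc, so there is a conformal map $\chi$ of $\Omega$ onto the unit disc with $\chi(\infty)=0$. The Schwarz lemma gives $|F(\alpha)|\le2\omega^{R+1}$ with $\omega=|\chi(\alpha)|<1$.

By \eqref{cont} and the maximum principle, $\mathrm e^{v_L}$ is holomorphic with positive real part for $\re\alpha>0$. So \eqref{SP} gives $|v_L|\le\frac14+|\ln(\alpha/\alpha_0)|$. The hyperbolic tangent can therefore be inverted with a bounded derivative, and
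\begin{equation}
|v_L(\sigma)-v_{L'}(\sigma')|\le C\omega^R .
\label{local}
\end{equation}
In particular $v_L$ converges to a function $v$ on $\{\pm1\}^{\mathbb Z^d}$ that obeys the same estimate.

\subsection{Fractal dimensions}

Order $\mathbb Z^d$ lexicographically. Let $\sigma^{>j}$ agree with $\sigma$ on the sites after $j$ and have all other spins up. Define $f_0(\sigma)=v(\sigma^{>0})$ if $\sigma_0=-1$, and $f_0(\sigma)=0$ otherwise. Let $f_j$ be its translates.

Identify $\Lambda$ with a box and build $\sigma$ from the all-up configuration, flipping spins in decreasing order. At a site at distance $R$ from the boundary, the change of $\ln\Psi_\alpha$ equals $f_j(\sigma)+O(\omega^R)$ by \eqref{local}. Hence, uniformly in $\sigma$ (extended periodically),
\begin{equation}
\ln\Psi_\alpha(\sigma)=c_L+\sum_{j\in\Lambda}f_j(\sigma)+O(L^{d-1}).
\label{gibbs}
\end{equation}
For configurations with finitely many spins down, the same construction gives
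\begin{equation}
\sum_{j\in\mathbb Z^d}\nabla_0f_j=v .
\label{grad}
\end{equation}
The series converges uniformly, so \eqref{grad} holds for all configurations.

The function $f_0$ defines a classical interaction with exponential decay. For such interactions the pressure
\[
\mathcal P(q)=\lim_{L\to\infty}\frac1N\ln\sum_\sigma\exp\Big(2q\sum_{j\in\Lambda}f_j(\sigma)\Big)
\]
exists, equilibrium states exist, and they are Gibbs states \cite{ruelle}. The constant $c_L$ is fixed by $P_1=1$. So \eqref{gibbs} proves the existence of $D_q$ for all real $q\neq1$, with
\begin{equation}
\tau(q)\ln2=q\mathcal P(1)-\mathcal P(q).
\label{tau}
\end{equation}

Suppose that the convex function $\mathcal P$ is affine on an interval. An equilibrium state at an interior point is then an equilibrium state, hence a Gibbs state, for every $q$ in the interval. By \eqref{grad} the ratio of its conditional probabilities of $\sigma^{(0)}$ and $\sigma$ equals $\mathrm e^{2qv(\sigma)}$ for all these $q$. Gibbs states have full support and $v$ is continuous, so $v\equiv0$. All flip ratios of $\Psi_\alpha$ then tend to $1$ uniformly, and the eigenvalue equation gives
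\[
(J_z-J_y)\sum_{\avg{ij}}\sigma_i\sigma_j+\lambda\sum_j\sigma_j=\mathrm{const}+o(N)\quad\text{for all }\sigma .
\]
This forces $\lambda=0$ and $J_y=J_z$, and in that case the GS is the uniform vector. In every other case $\tau$ is strictly concave. Since $\tau(1)=0$, the function $D_q=\tau(q)/(q-1)$ is strictly decreasing.

\subsection{Chains}

For $d=1$ the error in \eqref{gibbs} is much smaller. Flip the spin $0$ together with its periodic images, and take $-N/2<j\le N/2$ in the sum. The images, and the terms with other $j$, contribute $O(N\omega^{N/2})$. So by \eqref{grad} and \eqref{local} the sum changes by $v_N(\sigma)+O(N\omega^{N/2})$. By translation invariance the same holds at every site. Hence \eqref{gibbs} is valid with error $O(N^2\omega^{N/2})$.

Now $f_0$ is a H\"older function on the full shift. For such functions $\mathcal P$ is real-analytic, and the sum of $\exp(2q\sum_jf_j)$ over $N$-periodic sequences is $\mathrm e^{N\mathcal P(q)}(1+O(\mathrm e^{-cN}))$ \cite{pp}. This gives \eqref{exp} and the analyticity of $D_q$. The functions $N^{-1}\ln P_q$ are convex, so their derivatives at $q=1$ converge as well, and $D_1=\tau'(1)$. Statement (A) is proved.

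\section{Quantum Ising and XY models}\label{XY}

Let $d=1$ and $\alpha=\Delta=0$. We use the Jordan--Wigner Majorana operators $c_1,\dots,c_{2N}$ \cite{lsm}. A pure Gaussian state is determined by the real antisymmetric matrix $G_{ab}=\frac{\mathrm i}2\avg{[c_a,c_b]}$, which obeys $G^2=-1$. Its parity is fixed by the Pfaffian of $G$. In each sector the Hamiltonian is quadratic and has a Gaussian eigenbasis, so $\Phi$ is Gaussian. The norm $\|\cdot\|_2$ of a matrix is the Hilbert--Schmidt norm.

\subsection{Continuity of the entropies}

Let $\psi,\psi'$ be pure Gaussian states of equal parity with $\|G-G'\|_2^2\le\varepsilon N$, $\varepsilon<1$. We claim that, for all $q>0$,
\begin{equation}
|S_q(\psi)-S_q(\psi')|\le6\,\varepsilon^{s/8}N,\qquad s=\min(1,2q).
\label{gauss}
\end{equation}

The orthogonal matrix $V=-G'G$ satisfies $GVG^{-1}=V^{-1}$ and $VG=G'$. Let $O$ be the principal square root of $V$ on the orthogonal complement of $\ker(V+1)$. On this kernel $G'=-G$, and there we let $O$ be any orthogonal map that anticommutes with $G$. Then
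\[
OGO^{-1}=G',\qquad\|O-1\|_2\le\|V-1\|_2=\|G-G'\|_2 .
\]
Equal parity gives $\det O=1$. So $O$ is a product of rotations by angles $\vartheta_k$ in orthogonal planes, and $\|O-1\|_2^2=8\sum_k\sin^2(\vartheta_k/2)$. Up to a phase $\psi'=U\psi$, with the unitary operator
\[
U=\prod_k\Big(\cos\frac{\vartheta_k}2+\sin\frac{\vartheta_k}2\,b_{2k-1}b_{2k}\Big)=\sum_Au_Ac_A .
\]
Here the $b_a$ are orthonormal combinations of the $c_a$, and $c_A=\prod_{a\in A}c_a$.

The sum of $|u_A|^2$ over sets of a given size does not depend on the choice of orthonormal Majorana operators. Hence, with $w=\varepsilon^{-1/4}$,
\[
\sum_A|u_A|^2w^{|A|}=\prod_k\Big(\cos^2\frac{\vartheta_k}2+w^2\sin^2\frac{\vartheta_k}2\Big)\le\mathrm e^{\sqrt\varepsilon N/8}.
\]
H\"older's inequality gives
\begin{equation}
\sum_A|u_A|^s\le\mathrm e^{s\sqrt\varepsilon N/16}\big(1+w^{-s/(2-s)}\big)^{(2-s)N}\le\exp(3\varepsilon^{s/8}N).
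\label{uA}
\end{equation}
The same bound holds for $U^{-1}$.

Each $c_A$ is a product of Pauli matrices, so it permutes the spin basis up to phases. For $q<\frac12$, \eqref{uA} therefore bounds the ratio of the two moments $P_q$, and \eqref{gauss} follows.

For $q\ge\frac12$, \eqref{uA} bounds the norms of $U^{\pm1}$ on $\ell^1$ and $\ell^\infty$, while their norm on $\ell^2$ is $1$. By the Riesz--Thorin theorem their norm on $\ell^{2q}$ is at most $\exp(3\varepsilon^{1/8}N|1-1/q|)$. Since $S_q=\frac{2q}{1-q}\ln\|\psi\|_{\ell^{2q}}$, this gives \eqref{gauss} again. The case $q=1$ follows by continuity.

\subsection{Fractal dimensions}

Up to one boundary bond, $\Ham(0)$ equals a quadratic form $Q=\frac14\sum h_{ab}c_ac_b$. The Hermitian matrix $h$ has eigenvalues $\pm e_k$, where \cite{lsm}
\[
e_k=2\sqrt{(\cos k-\lambda)^2+\gamma^2\sin^2k},\qquad k=\pi(2l+1)/N .
\]
The lowest eigenvalue of $Q$ is $Q_0=-\frac14\tr|h|$. In a pure Gaussian state $\avg Q=\frac14\tr(\mathrm ihG)$, so with the convention $\sgn0=1$,
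\[
\avg Q-Q_0=\tfrac18\tr\big[\,|h|\,(\mathrm iG+\sgn h)^2\big].
\]
Let $\mathcal N(\eta)$ be the number of eigenvalues of $|h|$ below $\eta$. Since $(\mathrm iG+\sgn h)^2\le4$,
\begin{equation}
\|\mathrm iG+\sgn h\|_2^2\le\frac8\eta\big(\avg Q-Q_0\big)+4\mathcal N(\eta).
\label{energy}
\end{equation}
The function $e_k$ has finitely many zeros, so $\limsup_N\mathcal N(\eta)/N\to0$ as $\eta\to0$. This remains true at critical points.

Write $\Phi_N$ for the state $\Phi$ on $N$ sites. Fix $n$, and let $\psi$ be the product of $\lfloor N/n\rfloor$ copies of $\Phi_n$, completed by spins up. Each factor has definite parity, so $\psi$ is Gaussian. If its parity differs from that of $\Phi_N$, replace it by $c_1\psi=\sigma_1^x\psi$, which has the same entropies.

As $N\to\infty$, the energy density of $\psi$ exceeds $e(0)$ by an amount that vanishes when $n\to\infty$. Apply \eqref{energy} to $\psi$ and to $\Phi_N$. For large $N$ their covariance matrices are at squared distance at most $\varepsilon_nN$, with $\varepsilon_n\to0$. R\'enyi entropies are additive on products, so \eqref{gauss} gives
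\[
\limsup_{N\to\infty}\Big|\frac{S_q(\Phi_N)}N-\frac{S_q(\Phi_n)}n\Big|\le6\,\varepsilon_n^{s/8}.
\]
Thus $S_q(\Phi_N)/N$ is a Cauchy sequence, uniformly in $q\ge\frac12$. This proves (B).

\section{XXZ model and other models without magnetization}\label{XXZ}

For interacting fermions we compare $\Phi$ with $\Psi_\alpha$. By \eqref{osc}, a field $\alpha$ acting for a time of order $1/\alpha$ turns $\Phi$ into $\Psi_\alpha$. If $m^*=0$, it flips only a small fraction of the spins during this time, on average. The difficulty is that $D_q$ is governed by exponentially rare configurations, about which an average says nothing. The following inequality transfers the information from typical configurations to all of them.

\subsection{Comparison of configurations}

Fix $t$ and define $F_u=T_\theta\,\mathrm e^{-t(\Ham(u)-E_\Phi)}\Phi$ for $u\ge0$, so that $F_0=T_\theta\Phi$. We claim that for \emph{any} two configurations
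\begin{equation}
1\le\frac{F_\alpha(\sigma)}{F_0(\sigma)}\le\frac{F_{\alpha/\theta^2}(\sigma')}{F_0(\sigma')}.
\label{switch}
\end{equation}

The Dyson expansion reads $F_u=\sum_Iu^{|I|}T_\theta\phi_I$. The sum, which includes integration over times, runs over finite sets $I\subset\Lambda\times[0,t]$. The vector $\phi_I$ is obtained by evolving $\Phi$ with $\Ham(0)-E_\Phi$ and inserting $\sigma^x$ at the points of $I$. Each $\phi_I$ is non-negative and stable, and $\phi_\emptyset=\Phi$. This gives the first inequality.

Add one point $p$ to $I$. The vector $\phi_I+y\phi_{I\cup p}$ results from inserting $1+y\sigma^x$ at $p$, so it is stable for $\re y>0$. Consequently $\hat\phi_{I\cup p}/\hat\phi_I$ has non-negative real part when all $\re x_j>0$. Evaluate this ratio at $x_j=\zeta^{\sigma_j}$ and call the result $r_\sigma(\zeta)$.

The value $r_\sigma(1)$ does not depend on $\sigma$. By \eqref{SP}, $r_\sigma(\theta)$ differs from it by a factor between $\theta$ and $1/\theta$. Hence $r_\sigma(\theta)\le\theta^{-2}r_{\sigma'}(\theta)$. (A similar use of the Schwarz lemma bounds total influences in sampling theory \cite{aasv}.) By \eqref{T}, $r_\sigma(\theta)=(T_\theta\phi_{I\cup p})(\sigma)/(T_\theta\phi_I)(\sigma)$. Adding the points of $I$ one at a time we get
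\[
\frac{(T_\theta\phi_I)(\sigma)}{(T_\theta\Phi)(\sigma)}\le\theta^{-2|I|}\,\frac{(T_\theta\phi_I)(\sigma')}{(T_\theta\Phi)(\sigma')}.
\]
Multiplication by $\alpha^{|I|}$ and summation over $I$ prove \eqref{switch}.

Now average \eqref{switch} over $\sigma'$ with weights proportional to $\Phi(\sigma')F_0(\sigma')$. Since $\avg{\Phi|F_0}\ge1$ and $\|T_\theta\|=(1+\theta)^N$, for every $\sigma$
\begin{equation}
1\le\frac{F_\alpha(\sigma)}{F_0(\sigma)}\le\avg{\Phi|F_{\alpha/\theta^2}}\le(1+\theta)^N\exp\big(t\,[E_\Phi-E(\alpha/\theta^2)]\big).
\label{uniform}
\end{equation}

\subsection{Removing the field}

Put $t=\nu/\alpha$. Together, \eqref{osc} and \eqref{uniform} bound the oscillation of $\ln(T_\theta\Phi/T_\theta\Psi_\alpha)$. Both vectors have norm between $1$ and $(1+\theta)^N$, so this logarithm is at most $\theta N$ somewhere and at least $-\theta N$ somewhere. It follows that
\begin{equation}
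\max_\sigma\Big|\ln\frac{(T_\theta\Phi)(\sigma)}{(T_\theta\Psi_\alpha)(\sigma)}\Big|\le\eta N+o(N),\qquad
\eta=2\theta+\frac{\mathrm e^{-2\nu}}\theta+\nu\,\frac{e(0)-e(\alpha/\theta^2)}\alpha .
\end{equation}
Let $\tau_\alpha$ be the function \eqref{tau} in the field $\alpha$. With \eqref{smooth} we obtain, for $q>0$,
\begin{equation}
\limsup_{N\to\infty}\Big|\frac{\ln P_q(\Phi)}N+\tau_\alpha(q)\ln2\Big|\le2q\eta+\ln\max\{(1+\theta)^{2q},1+\theta^{2q}\}.
\label{final}
\end{equation}
As $\alpha\downarrow0$ the last term of $\eta$ tends to $\nu m^*/\theta^2$, which is zero by assumption. Choose $\theta$ small, then $\nu$ large. The right side of \eqref{final} is then as small as we wish for all sufficiently small $\alpha$. Therefore $N^{-1}\ln P_q(\Phi)$ converges, and its limit is $-\ln2\,\lim_{\alpha\downarrow0}\tau_\alpha(q)$. This proves the general part of (C).

\subsection{XXZ chain}

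It remains to check that $m^*=0$ for $d=1$, $\gamma=\lambda=0$ and $-1\le\Delta<0$. The argument is due to Pitaevskii and Stringari \cite{ps} and Shastry \cite{shastry} (see also \cite{momoi}), and we recall it for the reader's convenience. It suffices to consider even $N$.

Let $Z_k=N^{-1/2}\sum_j\mathrm e^{\mathrm ikj}\sigma_j^z$, and define $Y_k$ in the same way from $\sigma^y_j$. Averages are taken in $\Psi_\alpha$, and $m=\avg{\sigma_j^x}$.

Rotate every second spin by $\pi$ around the $x$-axis. The Hamiltonian becomes a sum of identical real one-site terms and of terms $-B_jB_{j+1}$, with real matrices $B$ proportional to $\sigma^x$, $\mathrm i\sigma^y$ and $\sigma^z$. For such Hamiltonians Gaussian domination holds \cite{dls,kls}. It states that the GS energy does not decrease if the coupling $\frac{|\Delta|}4(\sigma_j^z-\sigma_{j+1}^z)^2$ is replaced by $\frac{|\Delta|}4(\sigma_j^z-\sigma_{j+1}^z-h_j+h_{j+1})^2$ with real $h_j$. To second order in $h$, and in the original frame, this gives
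\[
\avg{Z_{-k}(\Ham-E)^{-1}Z_k}\le\frac1{2|\Delta|(1+\cos k)},\qquad 0<|k|\le\frac\pi2 .
\]
Each bond term commutes with $\sigma_j^z+\sigma_{j+1}^z$, so
\[
\avg{Z_{-k}(\Ham-E)Z_k}=\tfrac12\avg{[Z_{-k},[\Ham,Z_k]]}\le C(k^2+\alpha).
\]
By the Cauchy--Schwarz inequality $\avg{Z_{-k}Z_k}\le C\sqrt{k^2+\alpha}$ for these $k$.

On the other hand $|\avg{[Y_{-k},Z_k]}|=2m$, so $\avg{Y_{-k}Y_k}\avg{Z_{-k}Z_k}\ge m^2$. The sum rule $\sum_k\avg{Y_{-k}Y_k}=N$ now yields $\limsup_Nm^2\le C/\ln(1/\alpha)$ for small $\alpha$. Since $E(0)-E(\alpha)\le\alpha mN$, we get $m^*=0$.

Thus $D_q$ exists at the combinatorial point $\Delta=-\frac12$ studied in \cite{ab2}, and for the Heisenberg anti-ferromagnet $\Delta=-1$. Statement (C) also applies to the critical QIM in $d\ge2$, where the vanishing of the magnetization was proved in \cite{bj}.

\section{Multifractality without a longitudinal field}\label{multi}

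Suppose that $\alpha=0$ and that $D_q$ has the same value $D$ for all $q>0$, $q\ne1$. Put $\mu=\Phi^2$. This measure is invariant under the lattice symmetries. As $S_q$ is monotone in $q$, we have $S_1(\mu)/N\to D\ln2$. We show that $\mu$ is then so close to a product measure that a product state minimizes the energy.

\subsection{Averaging over rearrangements}

Consider a set of disjoint bonds, each of which can be flipped in $\sigma$ with amplitude at least $a$, where $0<a\le1$. Let $\sigma'$ be the result of flipping all of them. The diagonal of $\Ham(0)-E_\Phi$ is at most $CN$. Expand the exponential of the off-diagonal part in $\Phi=\mathrm e^{-(\Ham(0)-E_\Phi)}\Phi$, and keep the terms where these bonds are flipped once each, in any order. This gives
\begin{equation}
\Phi(\sigma')\ge\mathrm e^{-CN}a^N\Phi(\sigma).
\label{harnack}
\end{equation}

For $\gamma>0$ let $\mathcal G$ be the group of all flips of an even number of spins. Each element is a product of two such layers of bond flips, taken along a path through all sites. For $\gamma=0$ fix $n$, cut the lines parallel to one axis into segments of $n$ sites, and leave any remaining sites untouched. Let $\mathcal G$ be the group of permutations inside the segments. Each element is a product of at most $n^2$ layers of exchanges. In both cases \eqref{harnack} shows that an element of $\mathcal G$ changes $\ln\mu(\sigma)$ by at most $CN$, where $C$ may depend on $n$.

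Let $\bar\mu$ be the average of $\mu$ over $\mathcal G$. By Jensen's inequality,
\[
\ln P_q\ge S_1(\bar\mu)+q\sum_\sigma\bar\mu(\sigma)\ln\mu(\sigma)\ge S_1(\bar\mu)-q(C+\ln2)N .
\]
Let $N\to\infty$ and then $q\downarrow0$. Since $S_1(\bar\mu)\ge S_1(\mu)$, we conclude that
\begin{equation}
S_1(\bar\mu)-S_1(\mu)=o(N).
\label{flat}
\end{equation}

For $\gamma>0$ we have $S_1(\bar\mu)=(N-1)\ln2$. By subadditivity of the entropy, the law of two neighbouring spins tends to the uniform one.

For $\gamma=0$ the left side of \eqref{flat} is the relative entropy of $\mu$ with respect to $\bar\mu$. On each orbit of $\mathcal G$ the measure $\bar\mu$ is a product over segments. So, by superadditivity and convexity, this relative entropy is at least the sum of the relative entropies of the segment marginals. The law of a segment is therefore asymptotically exchangeable. For $n$ exchangeable spins, positivity of the variance of their sum gives $\avg{\sigma_i\sigma_j}\ge\avg{\sigma_j}^2-1/(n-1)$, and $n$ is arbitrary.

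In summary, along a subsequence $\avg{\sigma_j}\to s$ and $\liminf\avg{\sigma_i\sigma_j}\ge s^2$ for neighbours. If $\gamma>0$, then $s=0$ and $\avg{\sigma_i\sigma_j}\to0$.

\subsection{Energy}

Apply $2\Phi(\sigma)\Phi(\sigma')\le\mu(\sigma)+\mu(\sigma')$ to the off-diagonal terms of the energy. This gives
\[
\frac{E_\Phi}N\ge-d\big[J_x+(J_z-J_y)\avg{\sigma_i\sigma_j}\big]-\lambda\avg{\sigma_j}.
\]
For $\gamma=0$ we have $J_z\le J_y=J_x$. Hence in both cases
\begin{equation}
e(0)\ge-d\big[J_x(1-s^2)+J_zs^2\big]-\lambda s .
\label{product}
\end{equation}
The right side is the energy density of the product state with Bloch vector $(\sqrt{1-s^2},0,s)$. So equality holds, and this state minimizes the energy density. If $|s|=1$, then $\gamma=0$ and we are in the second exception of (D).

Let $|s|<1$. The matrix element of $\Ham(0)$ that reverses two neighbouring spins of the product state is proportional to $J_xs^2+J_z(1-s^2)-J_y$. It must vanish, since otherwise a small unitary rotation on a sparse periodic array of bonds would lower the energy density at first order. As $s=0$ or $J_x=J_y$, this means $J_z=J_y$. The $s$-derivative of the right side of \eqref{product} must vanish too, which gives $\lambda=0$. This is the first exception, and (D) is proved.

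\section{Conclusion}\label{concl}

The analogy between fractal dimensions and free energies drawn in \cite{ab2} is exact for the model \eqref{H}, \eqref{cone} at any $\alpha\neq0$. The quantity $-\ln|\Psi_\alpha|^2$ is then a classical Hamiltonian with exponentially decaying interactions. This confirms the conjecture of generic multifractality on an open, non-perturbative set of parameters, in every dimension. For chains it also settles the form of the extrapolation in $N$: by \eqref{exp} there is no constant term and there are no power corrections.

At $\alpha=0$ such a local description can fail, but the dimensions survive. For free fermions this follows from the continuity \eqref{gauss}. For interacting models it follows from \eqref{switch}, which controls the rarest configurations by the GS energy alone.

Several cases are not covered. At $\alpha=0$ we have not treated negative $q$, and in (C) we have not treated $q=1$. Magnetically ordered phases at $\alpha=0$ are covered only for the XY chain, so the zero-field XYZ example of \cite{ab2} remains open. For the XXZ chain with $0<\Delta<1$, or with $\lambda\ne0$ and $\Delta\neq0$, our result is conditional on $m^*=0$. Finally, nothing is claimed for $|\Delta|>1+\gamma$, where the stability used here is not available.

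\end{document}
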